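# Parallel Binary Search in Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In binary search in graphs, a target is hidden in an undirected, positively weighted graph on $n$ vertices. A query to any other vertex reveals an edge on a shortest path to the target. Emamjomeh-Zadeh, Kempe and Singhal proved that $\log_2 n$ adaptive queries always suffice, and asked whether making $r$ queries per round always saves a constant factor in the number of rounds.

We determine the trade-off between rounds and queries. For $2\le r\le n$, the worst-case number of rounds is
$$\Theta\Big(\min\Big\{\log n,\ \Big(\frac{\log n}{\log r}\Big)^{2}\Big\}\Big),$$
and it is $(1-o(1))\log_2 n$ if and only if $r=2^{o(\sqrt{\log n})}$. Thus, even superpolylogarithmically many parallel queries may be asymptotically no better than one. A search in $k$ rounds takes $n^{\Theta(1/\sqrt k)}$ queries per round, compared with about $n^{1/k}$ on a path.

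The upper bound is achieved by querying medians of small random samples. The lower bound holds for randomized algorithms and unweighted graphs. The order of the trade-off is unchanged if each answer is correct only with a constant probability $p>\frac12$. We also find the asymptotic query complexity of almost undirected weighted graphs, where a conjecture of the same authors turns out to fail.

## 1 Introduction

Classical binary search is easy to parallelize. If $r$ vertices of a path can be queried at once, then spacing them evenly cuts the path into $r+1$ pieces. So $\Theta(\log n/\log(r+1))$ rounds suffice, and they are also necessary [16]. (Logarithms are base 2 unless written $\ln$.)

Emamjomeh-Zadeh, Kempe and Singhal [8] extended binary search to all connected undirected graphs with positive edge weights. A query to $q$ either reports that $q$ is the target $t$, or returns an edge at $q$ on a shortest $q$-$t$ path. The algorithm has no control over which such edge is returned. They showed that querying a median of the remaining candidates eliminates at least half of them, so $\log n$ queries suffice in every graph. This theorem became the basis of a general framework for interactive learning [7], in which a query is a model proposed to a user and the answer is a correction.

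The median algorithm must wait for each answer before choosing its next query. For this reason, [8] also introduced the *semi-adaptive* model, in which $r$ vertices are queried in each round. They asked whether, in the worst case over graphs, more queries per round always give a multiplicative saving in rounds.

Let $R(n,r)$ be the least $k$ such that every $n$-vertex graph has a deterministic strategy that identifies the target in $k$ rounds of at most $r$ queries. The known bounds place $R(n,r)$ between $\Omega(\log n/\log(r+1))$ and $\log n$. Our main result determines it up to a constant factor.

**Theorem 1.** *For $2\le r\le n$,*
$$R(n,r)=\Theta\Big(\min\Big\{\log n,\ \Big(\frac{\log n}{\log r}\Big)^{2}\Big\}\Big).$$

The two terms meet at $r=2^{\sqrt{\log n}}$. Well below this point, parallel queries do not even improve the leading constant. The question of [8] therefore has a negative answer, and we can say exactly when a saving becomes possible.

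**Theorem 2.** *Let $r=r(n)\ge1$. Then $R(n,r)=(1-o(1))\log n$ if and only if $\log r=o(\sqrt{\log n})$.*

The trade-off can also be read with the number of rounds as the given quantity.

**Corollary 3.** *Fix $\beta>0$. For large $n$ and $1\le k\le(1-\beta)\log n$, the least $r$ with $R(n,r)\le k$ is $n^{\Theta(1/\sqrt k)}$, where the constants depend only on $\beta$.*

For instance, saving one percent of the rounds raises the worst-case number of queries from $\log n$ to $2^{\Theta(\sqrt{\log n})}$.

The upper bounds are proved in Section 2, by a randomized polynomial-time algorithm that never returns a wrong vertex. In Section 3, we turn to the noisy model of [8]. There, each query is independently answered correctly with probability $p$, and adversarially otherwise.

**Theorem 4.** *Fix $p>\frac12$. For $2\le r\le n$, the worst-case number of rounds needed to find the target with probability at least $2/3$ in the noisy model is $\Theta(\min\{\log n,(\log n/\log r)^2\})$.*

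### Lower Bounds

The lower bounds, proved in Section 4, hold for unweighted graphs and for randomized algorithms with any constant success probability. The target and the answers to all possible queries are fixed before the search begins.

Ties between shortest paths are the source of the difficulty. If shortest paths are unique, the answers at a vertex partition the candidate set $S$. The decision tree of the median algorithm then has at most $\varepsilon^{-1}\lceil\log(1/\varepsilon)\rceil$ nodes with more than $\varepsilon|S|$ candidates. All of them can be queried at once, and taking $\varepsilon=r^{-1/2}$ gives $O(\log n/\log r)$ rounds.

With ties, one vertex can have many answers that each retain nearly half of $S$. We build graphs in which essentially the *same* large set can be retained at all $r$ queried vertices, no matter how these are chosen.

### Almost Undirected Graphs

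A strongly connected weighted digraph is *$c$-almost undirected* if each arc of weight $\omega$ lies on a directed cycle of weight at most $c\,\omega$. For sequential search in such graphs, [8] proved an upper bound of $\ln n/\ln\frac{c}{c-1}$ queries and a lower bound of $\frac{c-1}{\log c}\log n$. They conjectured that the lower bound may be tight. In Appendix A, we close this $\Theta(\log c)$ gap in favor of the upper bound.

**Theorem 5.** *Let $c=c(n)>2$ with $c=o(n)$. The worst-case number of sequential queries that a deterministic strategy needs in $c$-almost undirected weighted digraphs on $n$ vertices is*
$$(1\pm o(1))\,\frac{\ln(n/c)}{\ln\frac{c}{c-1}}.$$

### Related Work

The closest earlier work is [8]. Besides posing the question, it shows that optimizing semi-adaptive strategies is hard for levels of the polynomial hierarchy. It also reports that on the hypercube, two queries per round halve the number of rounds, while any larger constant number gives no significant further gain. We are not aware of later progress on $R(n,r)$.

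Sequential search has received much more attention. Onak and Parys [15] treated trees, and Dereniowski et al. [3] studied trees with query costs. Deligkas, Mertzios and Spirakis [2] considered approximate answers and multiple targets. Sharper guarantees under errors were obtained by Dereniowski et al. [5].

Random samples of candidates have been used to approximate the median [4, 7]. Those samples are large enough to represent the candidate set. We deliberately take smaller ones and rely on a few of them being highly unrepresentative.

Trade-offs between rounds and queries have also been studied for local search in graphs [1] and for boosting [11, 13]. These problems use different oracles. Our lower bound borrows the idea of revealing one hidden random object per round, which goes back to Nemirovski [14] and is also used in [11, 13]. A threshold of similar form appears in geometry, where Matoušek [12] showed that weak $\frac1{50}$-nets in $\mathbb R^d$ may need $e^{\Omega(\sqrt d)}$ points.

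Among our tools, the averaging argument in Section 3 is a form of dependent random choice [9]. The gadget in Section 4 combines de Bruijn's shift graph with Lindley's formula [6] for a reflected random walk.

### Notation and Preliminaries

Except in the appendix, $G=(V,E)$ is simple, connected and undirected, with positive edge weights and distance function $d$. We write $\ell=\log n$.

For an edge $e$ at $q$, let $N(q,e)$ be the set of vertices $x$ such that $e$ starts a shortest $q$-$x$ path. These are the vertices *consistent* with the answer $e$. Only $q$ is consistent with the answer that $q$ is the target. There are at most $n(n-1)$ sets $N(q,e)$.

A *median* of a multiset $B$ of vertices is a vertex $q\in V$ minimizing $\sum_{x\in B}d(q,x)$. It can be found in polynomial time.

**Lemma 6** ([8, Lemma 4]). *If $q$ is a median of $B$ and $e$ is an edge at $q$, then $N(q,e)$ contains at most $|B|/2$ elements of $B$, counted with multiplicity.*

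In particular, $R(n,r)\le\log n$ for all $r\ge 1$.

## 2 Deterministic Model

In this section, all answers are correct. The algorithm has one parameter, a sample size $s$.

> **Algorithm 1: Sampled Medians**
>
> 1. Set $S\leftarrow V$.
> 2. While $|S|>1$:
>    - For $i=1,\dots,r$, draw $s$ independent uniform elements of $S$, and let $q_i$ be a median of this sample.
>    - Query $q_1,\dots,q_r$ in one round. If one of them is the target, return it.
>    - Otherwise, let $e_1,\dots,e_r$ be the answers and set $S\leftarrow S\cap\bigcap_i N(q_i,e_i)$.
> 3. Return the vertex in $S$.

The target never leaves $S$, so the output is always correct.

**Theorem 7.** *For large $n$ and a suitable $s$, Algorithm 1 stops within $k$ rounds with probability at least $1-1/n$, and $R(n,r)\le k$, in each of the following cases.*

*(a) $2^{\sqrt\ell}\le r\le n$ and $k=\lceil 98(\ell/\log r)^2\rceil$.*

*(b) $r=\lceil2^{\alpha\sqrt\ell}\rceil$ for a fixed $\alpha\in(0,1]$, and $k=\lceil \ell/(1+1/w)\rceil$, where $w=\lceil600/\alpha^2\rceil$.*

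Here is the idea. Suppose that the answers could retain a set $A$ containing an $\varepsilon$ fraction of $S$. About $\varepsilon^s r$ of the samples lie entirely in $A$. An answer at the median of such a sample excludes half of the sample, so it is unlikely to retain almost all of $A$.

We only need to exclude an $r^{-1/4}$ fraction of $A$, and for that a sample of size $s=O(\log n/\log r)$ is enough. Solving $\varepsilon^s=r^{-1/2}$ gives $\log(1/\varepsilon)=\Omega(\log^2 r/\log n)$. The next lemma makes this precise, taking into account that $A$ depends on the samples.

**Lemma 8.** *Let $s\ge a>s/2$ be integers, and let $\varepsilon,\eta\in(0,1)$. Put $T=\lceil\eta^{-1}\ln(1/\varepsilon)\rceil$ and $\pi=\Pr[\mathrm{Bin}(s,\varepsilon)\ge a]$. Assume that*
$$\text{(i)}\ \ n^2\,2^s\,\eta^{a-s/2}\le\tfrac12,\qquad\qquad\text{(ii)}\ \ \pi r\ge4(T+1)\ln n .$$
*Then for each nonempty $S$, with probability at least $1-n^{-2}$, the sampled medians satisfy*
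$$\Big|S\cap\bigcap_iN(q_i,e_i)\Big|<\varepsilon|S|$$
*for every choice of edges $e_i$ at $q_i$.*

*Proof.* Say that $q$ *splits* $A$ if $|A\setminus N(q,e)|\ge\eta|A|$ for every edge $e$ at $q$.

Fix $A\subseteq S$ with $|A|\ge\varepsilon|S|$, and consider one sample with median $q$. With probability at least $\pi$, at least $a$ entries lie in $A$. Condition on the set of positions of these entries. The entries themselves are then independent and uniform in $A$.

If $q$ does not split $A$, some set $C=N(q,e)$ has $|A\setminus C|<\eta|A|$. By Lemma 6, $C$ contains at most $s/2$ entries, so at least $a-s/2$ entries lie in $A\setminus C$. For a fixed $C$ with $|A\setminus C|<\eta|A|$, this has probability at most $2^s\eta^{a-s/2}$. By (i) and a union bound over $C$, the conditional probability that $q$ does not split $A$ is at most $\frac12$. Hence, $q$ splits $A$ with probability at least $\pi/2$.

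Let $\mathcal A$ consist of the sets of size at least $\varepsilon|S|$ obtained by intersecting $S$ with at most $T$ sets $N(q,e)$. This family does not depend on the samples, and $|\mathcal A|\le n^{2T}$. By (ii), the probability that some member is split by none of the $q_i$ is at most $n^{2T}e^{-\pi r/2}\le n^{-2}$.

Assume that every member is split, and that some answers leave a set $F$ with $|F|\ge\varepsilon|S|$. Start from $A_0=S$. For $j<T$, given $A_j\in\mathcal A$ containing $F$, choose a $q_i$ that splits $A_j$ and put $A_{j+1}=A_j\cap N(q_i,e_i)$. This set again contains $F$, so it belongs to $\mathcal A$. Finally, $|F|\le|A_T|\le(1-\eta)^T|S|<\varepsilon|S|$, a contradiction. ∎

*Proof of Theorem 7.* Write $\lambda=\log r$ and take $\eta=r^{-1/4}$. In both cases, $r$ exceeds every fixed power of $\ell$ for large $n$.

(a) Let $s=a=\lceil48\ell/\lambda\rceil\le49\ell/\lambda$ and $\varepsilon=r^{-1/(2s)}$. Once $\lambda\ge16$, the logarithm of the left side of (i) is
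$$2\ell+s-s\lambda/8\le2\ell-s\lambda/16\le-\ell .$$
Condition (ii) holds because $\pi=r^{-1/2}$ and $T\le r^{1/4}\ln n+1$. Moreover, $\log(1/\varepsilon)\ge\lambda^2/(98\ell)$.

(b) Let $j=\lceil24\ell/\lambda\rceil\le25\ell/\lambda$, and put $s=2wj$, $a=(w+1)j$ and $\varepsilon=(1-1/w)/2$. Once $\lambda\ge16w$, the logarithm of the left side of (i) is
$$2\ell+2wj-j\lambda/4\le2\ell-j\lambda/8\le-\ell .$$
Since $a=(1-\varepsilon)s$ is the mode of $\mathrm{Bin}(s,1-\varepsilon)$, it has probability at least $1/(s+1)$ under that distribution. Comparing the probabilities of $a$ under the two binomial distributions gives
$$\pi\ge\frac1{s+1}\Big(\frac{w-1}{w+1}\Big)^{2j}\ge\frac{2^{-12j/w}}{s+1}\ge\frac{r^{-1/2}}{s+1}.$$
The last step uses $12j/w\le\alpha^2\ell/(2\lambda)\le\lambda/2$. As $T=O(r^{1/4})$ and $s=O(\sqrt\ell)$, condition (ii) holds. Here, $\log(1/\varepsilon)\ge1+1/w$.

In both cases, $k\ge\ell/\log(1/\varepsilon)$, so $k$ successful rounds finish the search. Some round fails with probability at most $kn^{-2}\le1/n$. To obtain a deterministic strategy, fix for each $S$ one batch of queries satisfying the conclusion of Lemma 8. ∎

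## 3 Noisy Model

Now fix $p\in(\frac12,1)$. As in [8], a vertex may be queried repeatedly, with independent noise. Each repetition counts toward the limit of $r$ queries in a round.

**Theorem 9.** *For large $n$ and $2^{\sqrt\ell}\le r\le n$, there is a deterministic strategy that finds the target with probability at least $1-1/n$ in $\lceil36(\ell/\log r)^2\rceil+1$ rounds.*

Repeating a query need not reveal a correct answer, since there may be many different correct answers. It does, however, let us discard vertices that disagree with too many of the answers. Put
$$p'=\frac{p+1/2}{2},\qquad\gamma=1-\frac1{2p'}>0,\qquad D=\Big\lceil\frac{3\ln n}{2(p-p')^2}\Big\rceil .$$
To *probe* $q$ is to query it $D$ times in one round. The *survivor set* of the probe consists of the vertices consistent with at least $p'D$ of the answers.

By Hoeffding's inequality [10], at least $p'D$ answers are correct except with probability $n^{-3}$. In that case, the target survives. If $q$ is a median of a set $B$ with $|B|\ge2$, then each possible answer is consistent with at most $|B|/2$ vertices of $B$. By Markov's inequality,
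$$\text{every possible survivor set at } q \text{ omits at least }\gamma|B|\text{ vertices of }B.\tag{1}$$

There can be as many as $n^{D+1}$ survivor sets, which is too many for the union bound in condition (i) of Lemma 8. We therefore sample sets instead of vertices, and count queries instead of answers. In this section, $q$ *splits* $A$ if every possible survivor set at $q$ omits at least $\eta|A|$ vertices of $A$.

**Lemma 10.** *Let $s\ge1$ be an integer, let $\varepsilon\in(0,1)$ satisfy $\varepsilon^s|S|\ge4$, and put $\eta=\gamma\varepsilon^s/2$. Let $\mathcal A$ be a nonempty family of subsets of $S$, each of size at least $\varepsilon|S|$. Then some vertex splits at least an $\varepsilon(2n)^{-1/s}$ fraction of the members of $\mathcal A$.*

*Proof.* Draw $A_1,\dots,A_s$ independently and uniformly from $\mathcal A$, and let $B=\bigcap_iA_i$. Let $f_x$ be the fraction of members containing $x$. By convexity,
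$$\mathbb E|B|=\sum_{x\in S}f_x^s\ge\varepsilon^s|S| .$$
Since $|B|\le|S|$, with probability at least $\varepsilon^s/2$ we have $|B|\ge\varepsilon^s|S|/2\ge2$. When this happens, (1) shows that a median of $B$ splits all of $A_1,\dots,A_s$.

Let $\varphi_q$ be the fraction of members split by $q$. A union bound gives $\sum_{q\in V}\varphi_q^s\ge\varepsilon^s/2$, so some $\varphi_q$ is at least $\varepsilon(2n)^{-1/s}$. ∎

*Proof of Theorem 9.* Let $\lambda=\log r$, $s=\lceil8\ell/\lambda\rceil\le9\ell/\lambda$ and $\varepsilon=r^{-1/(4s)}$. Then $\varepsilon^s=r^{-1/4}$ and $\varepsilon(2n)^{-1/s}\ge r^{-1/2}$. With $\eta$ as in Lemma 10, put $T=\lceil\eta^{-1}\ln(1/\varepsilon)\rceil=O(r^{1/4}\ell)$.

The strategy maintains a candidate set $S$, initially $V$. Suppose that $|S|>\sqrt r$, so that $\varepsilon^s|S|\ge4$. Let $\mathcal A$ consist of the sets of size at least $\varepsilon|S|$ obtained by intersecting $S$ with at most $T$ possible survivor sets. Then $\ln|\mathcal A|=O(TD\ell)$.

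Apply Lemma 10 repeatedly to the members not yet split. After at most $\sqrt r\ln|\mathcal A|+1$ steps, we have a set of vertices that together split every member. Probing all of them takes $O(r^{3/4}\ell^4)\le r$ queries. Replace $S$ by its intersection with all of the survivor sets. The argument in the last paragraph of the proof of Lemma 8 shows that fewer than $\varepsilon|S|$ candidates remain.

Since $\log(1/\varepsilon)\ge\lambda^2/(36\ell)$, at most $\lceil36(\ell/\lambda)^2\rceil$ such rounds bring $|S|$ down to at most $\sqrt r$. In one more round, probe every vertex of $S$, and return a vertex that is reported as the target at least $p'D$ times.

There are at most $n^2$ probes in total. With probability at least $1-1/n$, each receives at least $p'D>D/2$ correct answers. Then the target stays in $S$ and is the only vertex to pass the final test. ∎

## 4 Lower Bounds

We now return to correct answers and prove the matching lower bounds.

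**Theorem 11.** *In each of the following cases, there is a connected unweighted graph on $n$ vertices, with a distribution over targets and fixed correct answers, on which every randomized algorithm using $k$ rounds of $r$ queries succeeds with probability $o(1)$ as $n\to\infty$.*

*(a) $\theta\le1/16$ is a fixed power of $\frac12$, $r\le2^{\theta^3\sqrt\ell}$, and $k\le(1-11\theta)\ell$.*

*(b) $\lambda$ is an integer with $\sqrt\ell\le\lambda\le\ell/300$, $r\le2^\lambda$, and $k\le\lfloor\ell/(300\lambda)\rfloor^2$.*

We start with many random sets of potential targets, each of density $\rho<\frac12$. For almost every one of these sets, we want each vertex to have an edge leading one step closer to almost all members of the set. We can create such an edge by adding a new vertex, but then the new vertex needs edges of its own. The problem is to close up this process with few vertices.

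The solution is to cap the distances to the targets. Along a sequence of such edges, the distance to a typical target performs a walk that drifts toward the cap, because $\rho<\frac12$. Each time the walk reaches the cap, it forgets its past. A vertex therefore only has to remember its last $L$ moves.

When $\rho$ is close to $\frac12$, we use $\mathrm{poly}(r)$ sets and $L=\Theta(\log r)$. This gives $2^{\Theta(\log^2r)}$ vertices, which explains the threshold.

### The Gadget

Fix an even integer $L\ge2$, an integer $M\ge L+2$, and $\rho\in(0,\frac12)$ such that $\rho M$ is an integer and
$$\big(4\rho(1-\rho)\big)^{L/4}\le M^{-2}.\tag{2}$$
Let $X$ be a set of $M$ *points*, and call the elements of $[M]$ *labels*.

**Lemma 12.** *There are sets $I_x\subseteq[M]$ of size $\rho M$, one for each $x\in X$, with the following property. For every $J\subseteq[M]$ with $L/2\le|J|\le L$, at most $L$ points $x$ satisfy $|I_x\cap J|>|J|/2$.*

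*Proof.* Choose the $I_x$ independently and uniformly. The Chernoff–Hoeffding bound also holds for sampling without replacement [10]. Together with (2), it gives
$$\Pr\big[|I_x\cap J|>|J|/2\big]\le\big(4\rho(1-\rho)\big)^{|J|/2}\le M^{-2}.$$
A fixed $J$ thus has $L+1$ such points with probability at most $M^{L+1}M^{-2(L+1)}=M^{-(L+1)}$. There are at most $M^L$ sets $J$. ∎

Fix such sets $I_x$ for the rest of the construction.

**Lemma 13 (Gadget).** *There is a connected unweighted graph $\Gamma$ with at most $M^{2L}$ vertices and distinct terminals $\tau_x$, $x\in X$, such that each vertex $q$ has*

- *a set $B(q)$ of at most $L$ blocked labels,*
- *a set $E(q)$ of at most $L^2$ exposed points, and*
- *for each label $i\notin B(q)$, an edge $e(q,i)$ at $q$.*

*The edge $e(q,i)$ starts a shortest path to $\tau_x$ for every $x\notin E(q)$ with $i\in I_x$.*

*Proof.* A *letter* is either a label or a *pin* $(x,b)$, where $x\in X$ and $b\in\{0,\dots,L\}$. Labels will produce the edges $e(q,i)$, and pins will produce shortest paths to individual terminals. A *word* is a sequence $W=(a_1,\dots,a_L)$ of letters in which no label occurs twice.

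Put $\chi(a,x)=1$ if $a$ is a label in $I_x$, and $\chi(a,x)=-1$ otherwise. For a word $W$, let $\sigma_j(x)=\sum_{i=1}^j\chi(a_i,x)$, with $\sigma_0(x)=0$. Define
$$u_W(x)=\max_{0\le j<L}\min\{\sigma_j(x),\,L-j\},\qquad v_W(x)=\max\big(\{0\}\cup\{b-j+1: a_j=(x,b)\}\big).$$
The *profile* of $W$ is the function $g_W=\max\{u_W,v_W\}$ on $X$. Since $\sigma_j(x)\le j$, we have $0\le u_W\le L/2$ and $0\le g_W\le L$.

*Shifting a word.* Suppose that $W'=(a,a_1,\dots,a_{L-1})$ is also a word. Then
$$u_{W'}(x)=\max\Big\{0,\ \max_{0\le j<L}\min\{\sigma_j(x)+\chi(a,x),\,L-j-1\}\Big\},$$
because the term $j=L-1$ is at most $0$ and can be included freely. We use three facts.

1. Always $|u_{W'}(x)-u_W(x)|\le1$. If $\chi(a,x)=-1$, then $u_{W'}(x)=\max\{0,u_W(x)-1\}$. Both claims follow by comparing the formulas term by term.

2. If $\chi(a,x)=1$ and $\sigma_j(x)\le0$ for all $L/2\le j<L$, then $u_{W'}(x)=u_W(x)+1$. Indeed, the maximum defining $u_W(x)$ is then attained at some $j\le L/2-1$. For this $j$, we have $\sigma_j(x)+1\le L-j-1$, so the term increases by one.

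3. If $a=(x,b)$, then $v_{W'}(x)=\max\{b,v_W(x)-1\}$. Otherwise, $v_{W'}(x)=\max\{0,v_W(x)-1\}$. Dropping $a_L$ has no effect, since a pin in position $L+1$ would contribute at most $0$.

*The graph.* Call $W$ *admissible* if $g_W(x)+g_W(y)\le L$ for all distinct $x,y\in X$. The vertices of $\Gamma$ are the profiles of admissible words. Two distinct profiles are adjacent if they differ by at most $1$ at every point. There are at most $(M(L+2))^L\le M^{2L}$ vertices.

Let $\tau_x$ be the profile of $((x,L),(x,0),\dots,(x,0))$. It equals $L$ at $x$ and $0$ elsewhere. By admissibility, it is the only vertex with value $L$ at $x$.

*Distances.* We claim that for every vertex $g$ and every point $x$,
$$d(g,\tau_x)=L-g(x).\tag{3}$$
The inequality "$\ge$" holds because an edge changes the value at $x$ by at most one.

For the converse, suppose that $g(x)<L$. Shift the pin $(x,g(x)+1)$ into an admissible word for $g$. By Facts 1 and 3, the new profile $g'$ has $g'(x)=g(x)+1$, and $g'(y)=\max\{0,g(y)-1\}$ for all $y\ne x$. For such $y$,
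$$g'(x)+g'(y)=\max\{g(x)+1,\ g(x)+g(y)\}\le L,$$
and sums not involving $x$ do not increase. So $g'$ is a vertex adjacent to $g$. Induction proves (3), and also shows that $\Gamma$ is connected.

*Blocked labels and exposed points.* For each vertex $q$, fix an admissible word $W$ with profile $q$. Let $B(q)$ be the set of labels in $W$. Let $E(q)$ consist of the points that occur in a pin of $W$, and the points with $\sigma_j(x)>0$ for some $L/2\le j<L$.

For such a $j$, extend the labels among $a_1,\dots,a_j$ to a set $J$ of exactly $j$ labels. If $\sigma_j(x)>0$, then $|I_x\cap J|>j/2$. By Lemma 12, this holds for at most $L$ points. Hence $|E(q)|\le L+L^2/2\le L^2$.

*The edges.* Let $i\notin B(q)$. Shifting $i$ into $W$ gives a word $W'$, with profile $q'$. By Facts 1 and 3, $|q'(x)-q(x)|\le1$ for all $x$.

To see that $W'$ is admissible, consider distinct points $x,y$. If $q'$ agrees with $u_{W'}$ at both, then $q'(x)+q'(y)\le L/2+L/2$. Otherwise, say $q'(x)=v_{W'}(x)>0$. Then $q'(x)\le q(x)-1$ by Fact 3, while $q'(y)\le q(y)+1$. So again $q'(x)+q'(y)\le L$.

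If $x\notin E(q)$ and $i\in I_x$, then $v_W(x)=v_{W'}(x)=0$, and Fact 2 gives $q'(x)=q(x)+1$. By (3), the edge $e(q,i)=\{q,q'\}$ starts a shortest path to $\tau_x$. If there is no such $x$, any edge at $q$ serves as $e(q,i)$. ∎

### A Tree of Gadgets

One gadget delays the search for about $\log_{1/\rho}(M/r)$ rounds. We now nest gadgets so that the algorithm must pass through $h$ of them in sequence.

**Lemma 14.** *Let $h,\kappa,r\ge1$ be integers, and let $n\ge M^{h+2L}$. There is a connected unweighted graph on $n$ vertices, with a distribution over targets and fixed correct answers, on which every randomized algorithm using $h\kappa$ rounds of $r$ queries succeeds with probability at most*
$$3h\kappa L^2\,r\,\rho^{-\kappa}/M .$$

*Proof.* Take a copy $\Gamma_z$ of $\Gamma$ for each string $z$ over $X$ of length less than $h$. Whenever $zx$ has length less than $h$, join the terminal $\tau_x$ of $\Gamma_z$ by a bridge to a fixed vertex of $\Gamma_{zx}$. The copies form a tree and have at most $M^{h+2L}$ vertices in total. Add leaves to reach $n$ vertices. The added leaves are never targets and their answers are forced, so we ignore them.

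Each vertex outside the root copy has a *default edge*, the first edge of a fixed shortest path to the parent copy.

*The distribution.* Independently for each level $j=1,\dots,h$, choose a uniform point $x_j\in X$. Then choose independent uniform labels $i_{j,1},\dots,i_{j,\kappa}\in I_{x_j}$. Call the copies $\Gamma^j=\Gamma_{x_1\cdots x_{j-1}}$ *active*. The target is the terminal $\tau_{x_h}$ of $\Gamma^h$. A query $q$ is answered as follows.

- If $q$ is in an inactive copy, the answer is its default edge.
- If $q\in\Gamma^j$, $x_j\notin E(q)$, and some $i_{j,s}$ is not in $B(q)$, the answer is $e(q,i_{j,s})$ for the least such $s$.
- For any other $q\in\Gamma^j$, give a correct answer that depends only on $j$, $q$ and $x_j$.

A shortest path from $q\in\Gamma^j$ to the target begins with a shortest path to $\tau_{x_j}$ inside $\Gamma^j$. So the third rule can be implemented, and by Lemma 13 all answers are correct.

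*A simulated run.* By averaging over its coins, we may assume that the algorithm is deterministic. Index the rounds lexicographically by $(j,s)\in[h]\times[\kappa]$. Let $\mathcal F_{j,s}$ consist of all random choices at levels less than $j$, together with $i_{j,1},\dots,i_{j,s-1}$.

Consider a simulated run in which a query $q$ in round $(j,s)$ receives

- its true answer, if $q$ lies in one of $\Gamma^1,\dots,\Gamma^{j-1}$;
- the edge $e(q,i)$ for the first unblocked label $i$ among $i_{j,1},\dots,i_{j,s}$, if $q\in\Gamma^j$ (or a fixed edge, if all these labels are blocked);
- its default edge otherwise.

These answers are determined by $\mathcal F_{j,s}$ and $i_{j,s}$. By induction, the simulated queries in round $(j,s)$ are determined by $\mathcal F_{j,s}$. The simulated output is determined by $\mathcal F_{h,\kappa}$ and $i_{h,\kappa}$.

The simulated answer to $q$ in round $(j,s)$ is the true one unless one of two events occurs:

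- **(A)** $q\in\Gamma^j$ and $x_j\in E(q)$, or $q$ lies in $\Gamma_{x_1\cdots x_j}$ or one of its descendants;
- **(B)** $q\in\Gamma^j$ and $i_{j,s}\in B(q)$.

*Bounding the events.* Let $Y\subseteq X$ be a set of at most $y$ points that is determined by the levels before $j$ and by $i_{j,1},\dots,i_{j,s'}$. Condition on the earlier levels and sum over the $M^{s'}$ sequences of labels. Each pair of a point and a sequence has probability at most $M^{-1}(\rho M)^{-s'}$, so
$$\Pr[x_j\in Y]\le y\,\rho^{-s'}/M.\tag{4}$$

Given $\mathcal F_{j,s}$, each query causes (A) for at most $L^2$ values of $x_j$. By (4), event (A) occurs in round $(j,s)$ with probability at most $rL^2\rho^{-(s-1)}/M$.

Given $\mathcal F_{j,s}$ and $x_j$, the label $i_{j,s}$ is uniform in a set of size $\rho M$. So (B) occurs in that round with probability at most $rL/(\rho M)$.

Finally, (4) with $y=1$ shows that the simulated output is the target with probability at most $\rho^{-\kappa}/M$. If neither (A) nor (B) ever occurs, the real and simulated runs coincide. Adding the bounds proves the lemma. ∎

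*Proof of Theorem 11.* Let $n$ be large. In both cases below, $L$ is even, $M\ge L+2$, and $\rho M$ is an integer.

(a) Put $m=\lfloor\theta^{3/2}\sqrt\ell\rfloor$ and
$$\rho=\tfrac12-\theta,\quad M=2^m,\quad L=\frac{2m}{\theta^2},\quad h=\Big\lfloor\frac{(1-4\theta)\ell}{m}\Big\rfloor,\quad\kappa=\Big\lfloor\frac{(1-2\theta)m}{\log(1/\rho)}\Big\rfloor .$$
Condition (2) holds because $(1-4\theta^2)^{L/4}\le e^{-2m}$. The graph is small enough, since
$$m(h+2L)\le(1-4\theta)\ell+4m^2/\theta^2\le\ell .$$
We have $r\le M^\theta$ and $\rho^{-\kappa}\le M^{1-2\theta}$. By Lemma 14, the success probability is at most $3h\kappa L^2M^{-\theta}=o(1)$. Since $\log(1/\rho)\le1+4\theta$,
$$h\kappa\ge(1-o(1))\frac{(1-4\theta)(1-2\theta)}{1+4\theta}\,\ell\ge(1-11\theta)\ell .$$

(b) Put
$$h=\kappa=\Big\lfloor\frac{\ell}{300\lambda}\Big\rfloor,\quad M=2^{3\lambda},\quad L=48\kappa,\quad\rho=2^{-\lfloor\lambda/\kappa\rfloor}.$$
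As $\lambda/\kappa\ge300$, we have $4\rho\le2^{-\lambda/(2\kappa)}$. Therefore $(4\rho)^{L/4}\le2^{-6\lambda}$, which gives (2). The graph is small enough, since $3\lambda(h+2L)=291\lambda\kappa\le\ell$. Finally, $r\le2^\lambda$ and $\rho^{-\kappa}\le2^\lambda$, so the success probability is at most $3\kappa^2L^2\,2^{-\lambda}=o(1)$. ∎

### Completing the Proofs

*Proof of Theorem 1.* We may assume that $n$ is large. The upper bound follows from $R(n,r)\le\ell$ and Theorem 7(a). For the lower bound, let $\lambda=\lceil\max\{\log r,\sqrt\ell\}\rceil$. If $\lambda\le\ell/300$, apply Theorem 11(b). Otherwise, the claimed bound is a constant, and at least one round is always needed. ∎

*Proof of Theorem 2.* If $\log r=o(\sqrt\ell)$, apply Theorem 11(a) with $\theta$ arbitrarily small. Otherwise, there is an $\alpha\in(0,1]$ with $\log r\ge\alpha\sqrt\ell$ for infinitely many $n$. For these $n$, Theorem 7(b) saves a constant factor. ∎

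*Proof of Corollary 3.* For $k\le100$, one round of $n\le n^{10/\sqrt k}$ queries suffices. For larger $k$, use Theorem 7(a) with $r=\lceil n^{10/\sqrt k}\rceil$.

For the lower bound, let $\lambda=\lfloor\ell/(300\lceil\sqrt k\rceil)\rfloor$. If $\lambda\ge\sqrt\ell$, then Theorem 11(b) forces $r>2^\lambda$. Otherwise, $k=\Omega(\ell)$, and Theorem 11(a) with $11\theta\le\beta$ forces $\log r=\Omega(\sqrt\ell)=\Omega(\ell/\sqrt k)$. ∎

*Proof of Theorem 4.* The adversary may always answer correctly, so the lower bound in the proof of Theorem 1 applies. For $r\ge2^{\sqrt\ell}$, the upper bound is Theorem 9. For smaller $r$, we use [8, Lemma 7], by which
$$\frac{\log n}{1-H(p)}+o(\log n)+O(\log^2(1/\delta))$$
sequential queries find the target with probability at least $1-\delta$. Here $H$ is the binary entropy, and we take $\delta=1/3$. ∎

## 5 Conclusion and Open Problems

For a single query per round, no graph is harder to search than a path. We have shown that this changes in the parallel setting. In the worst case, a constant-factor speedup first appears at $r=2^{\Theta(\sqrt{\log n})}$. From there on, the speedup is $\Theta(\log^2r/\log n)$, with or without noise.

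Several questions remain.

1. Does $R(n,\lceil2^{\alpha\sqrt{\log n}}\rceil)/\log n$ converge for each fixed $\alpha>0$, and to what?
2. Our polynomial-time algorithm is randomized and needs correct answers. Can it be derandomized? Can the strategy of Theorem 9 be computed in polynomial time?
3. How does the trade-off depend on the maximum degree? Our gadgets have large degree.
4. The graphs in Appendix A are weighted. Does Theorem 5 also hold for unweighted digraphs and integer $c$?

## A Almost Undirected Graphs

In a digraph, the answer to a non-target query is an outgoing arc on a shortest path to the target. As in Section 4, we prescribe the distances to the potential targets first, and then build a graph that realizes them. The underlying set system is the standard random instance with a large integrality gap for set cover.

*Proof of Theorem 5.* Put $y=\ln(n/c)$ and $b=1/\ln\frac c{c-1}$. Then $y\to\infty$ and $c-1\le b\le c$.

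*Upper bound.* The proof of [8, Theorem 14] shows that querying a median, with respect to directed distances, leaves at most a $\frac{c-1}c$ fraction of the candidates. After $\lceil by\rceil$ such queries, at most $c$ candidates remain. Querying these one by one gives $(1+o(1))by$ queries in total.

*A set system.* Fix $\beta\in(0,1)$, and put
$$K=\lfloor(1-\beta)by\rfloor,\qquad P=\lceil cy^2\rceil=o(n),\qquad u=\lceil P/c\rceil .$$
Take $n-P$ points. For each point $x$, independently choose a uniform $u$-element set $Z_x\subseteq\mathbb Z_P$.

Since $u/(P-K)=(1+o(1))/c$, for large $n$ a fixed set of $K$ positions is disjoint from $Z_x$ with probability at least
$$\Big(1-\frac u{P-K}\Big)^K\ge e^{-(1-\beta/2)y}.$$
The expected number of points with this property is at least $\mu=\frac c2e^{\beta y/2}$. By a Chernoff bound, fewer than $\mu/2$ points have it with probability at most $e^{-\mu/8}$. There are at most $2^P$ sets of positions, and $\mu/P\to\infty$. We can therefore fix the $Z_x$ so that every set of at most $K$ positions is disjoint from $Z_x$ for at least $K+2$ points $x$.

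*The graph.* Define $f_x:\mathbb Z_P\to\mathbb R$ by $f_x(0)=0$ and
$$f_x(j+1)-f_x(j)=\begin{cases}-1&\text{if }j\notin Z_x,\\ (P-u)/u&\text{if }j\in Z_x.\end{cases}$$
The increments sum to zero, so $f_x$ is well defined. They lie in $[-1,c-1]$, and $|f_x|\le P$.

Put $\Lambda=4cP/(c-2)$. The vertices are the points and $v_0,\dots,v_{P-1}$. For all $j\in\mathbb Z_P$ and all points $x$, add the arcs

- $v_j\to v_{j+1}$ of weight $1$, and $v_{j+1}\to v_j$ of weight $c-1$;
- $v_j\to x$ of weight $\Lambda+f_x(j)$, and $x\to v_0$ of weight $\Lambda$.

Arcs of the first kind lie on cycles of weight $c$. Arcs of the second kind have weight at least $\Lambda-P$, and lie on cycles of weight at most $2\Lambda+2P\le c(\Lambda-P)$. So the graph is $c$-almost undirected.

We claim that $d(v_j,x)=\Lambda+f_x(j)$. A path through another point has weight at least $3\Lambda-2P>\Lambda+P$. Along an arc of the first kind, $f_x$ drops by at most the weight of the arc, so such arcs give no shortcut either. In particular, $v_j\to v_{j+1}$ starts a shortest path to $x$ whenever $j\notin Z_x$.

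*The adversary.* Answer a query to $v_j$ with the arc to $v_{j+1}$, and a query to a point with its only outgoing arc. After $K$ queries, at least $K+2$ points $x$ have $Z_x$ disjoint from all queried positions. At least two of these points have not been queried, and both are consistent with every answer. Hence, more than $K$ queries are necessary. Since $\beta$ was arbitrary, the theorem follows. ∎
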